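# The Price of Prior Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which costs of information arise when a decision-maker buys experiments sequentially, at prices that do not depend on her beliefs? Bloedel and Zhong (2025) show that almost none of the standard rational inattention costs do, and leave the general question open. We answer it up to an error term: the only restrictions are *sequential learning-proofness* and *concavity in the prior*. With many independent decisions, these conditions are necessary and sufficient, and for smooth uniformly posterior separable costs the error summed over all decisions tends to zero. With a single decision, mutual information $I$ is reproduced to within $\log\log I+O(1)$ bits, which is the best possible bound. Finally, every sequentially optimized cost that treats all questions alike is asymptotically proportional to mutual information.

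## 1 Introduction

The price of a laboratory test does not depend on what the buyer believes. The mutual information cost of Sims (2003) does, and so do most of its generalizations. This is a long-standing objection to rational inattention (Woodford 2012; Gentzkow and Kamenica 2014; Denti, Marinacci, and Rustichini 2022).

A natural reply is that a decision-maker (DM) who buys tests one at a time has an *expected* bill that depends on her prior, even if no price does. Bloedel and Zhong (2025), henceforth BZ, call the resulting costs *Sequentially Prior Invariant* (SPI). They show that the reply fails if it is required to hold exactly. The only smooth, strongly convex, uniformly posterior separable (UPS) cost that is SPI is the two-state Wald cost of Morris and Strack (2019). BZ conclude that modelers face a trilemma among realism, tractability, and scalability, and they pose the characterization of SPI costs as a main open problem.

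This paper characterizes the SPI class up to an error term. The error becomes negligible as the DM's problem grows, so at scale the trilemma disappears.

**Prior Invariance at Scale.** Every SPI cost is sequential learning-proof (SLP) and concave in the prior. Our first result is a converse. A cost function has these two properties *if and only if* some prior-invariant technology reproduces it for a DM who faces $N$ independent problems, as $N\to\infty$ (Theorem 1). This covers mutual information, Total Information, and Shannon neighborhood-based costs, with any number of states. For these costs the error summed over all $N$ problems is $O(1/N)$.

**The Price in a Single Decision.** The same two properties characterize SPI costs in a single problem, up to an error that grows very slowly with the cost (Theorem 2). For example, let each experiment be priced at its channel capacity, as Woodford (2012) proposed. For every state space, full-support prior, and target experiment, the optimized cost then lies between
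$$I\qquad\text{and}\qquad I+\log\log(8+8I)+5\quad\text{bits},$$
where $I$ is the target's mutual information. No prior-invariant technology improves on the iterated logarithm (Theorem 3).

**Universality of Mutual Information.** If an SLP cost does not depend on how states are described, and yes/no questions have bounded cost, then it is asymptotically proportional to mutual information. It is exactly proportional if it has no economies of scale (Theorem 4). Neither smoothness nor posterior separability is assumed.

One idea drives Theorems 1–3. A concave cost is a minimum of *state-dependent* prices. A state-dependent price can be imitated by a fixed price per attempt and a state-dependent probability of success. The imitation is imperfect only because the number of attempts is itself a signal about the state, which must also be paid for.

**Roadmap.** Section 2 sets up the model. Sections 3 and 4 treat many decisions and one decision. Section 5 applies the analysis to mutual information, and Section 6 discusses limitations. The longer proofs are in the Appendix.

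### 1.1 Related Literature

The framework, the SLP and SPI properties, and the prior-invariant envelope are due to BZ. Denti, Marinacci, and Rustichini (2022) prove a related impossibility result. The necessity of concavity is elementary, and we recall it from the working paper Bloedel and Zhong (2020); our contribution is its sufficiency. Our construction is a state-dependent version of the dilution operation of Pomatto, Strack, and Tamuz (2023). Li and Liu (2026) study a different limit, in which one fixed source produces many signals about the *same* state, and obtain sums of maxima of Kullback–Leibler divergences.

In information theory, yes/no questions are known to reproduce any experiment at cost $I+\log(I+1)+O(1)$, and the logarithm is necessary (Harsha et al. 2010; Braverman and Garg 2014; Li and El Gamal 2018). With $N$ independent copies, their total excess is typically of order $\log N$ (Sriramu and Wagner 2024). Optimizing over all prior-invariant technologies reduces these errors to $\log\log I$ and $O(1/N)$, and our method applies to every concave SLP cost. Braverman and Mao (2015) obtain information cost up to a constant factor from state-dependent energy expenditure.

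Caplin, Dean, and Leahy (2022) and Jiao et al. (2015) characterize mutual information by invariance properties *within* the UPS class. Theorem 4 does not assume UPS. For costs generated by one fixed instrument, its asymptotic part is close to known coding theorems with feedback (Kostina, Polyanskiy, and Verdú 2017).

## 2 Model

### 2.1 Primitives

We use the experiment-based version of BZ's model, with finite signal sets. Logarithms are in base 2.

The state $\theta$ lies in a finite set $\Theta$. An *experiment* $\sigma$ assigns to each state a distribution $\sigma_\theta$ on a finite set of signals. It is *bounded* if these distributions have a common support. An experiment $\tau$ *dominates* $\sigma$ if $\sigma$ is a garbling of $\tau$. For $r\in[0,1]^\Theta$, the experiment $\mathrm{coin}(r)$ shows heads with probability $r_\theta$. It is a *yes/no question* if $r\in\{0,1\}^\Theta$. A *task* $(\sigma,p)$ is an experiment together with a full-support prior.

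A *cost function* $C(\sigma,p)\in[0,\infty)$ vanishes on uninformative experiments. It has *full domain* if it is defined for all experiments and priors. It has *rich domain* if it is defined for bounded experiments and full-support priors.

**Definition 1.** $C$ is *SLP* if it has the following two properties.

- *Monotonicity:* $C(\tau,p)\ge C(\sigma,p)$ whenever $\tau$ dominates $\sigma$.
- *Subadditivity:* if $\Sigma$ runs $\sigma$ and then, after signal $s$, runs $\tau^s$, then $C(\Sigma,p)\le C(\sigma,p)+\mathbb E[C(\tau^s,q_s)]$, where $q_s$ is the posterior.

$C$ is *Prior Concave* if $C(\sigma,\cdot)$ is concave for every $\sigma$.

BZ's Theorem 1 shows that the SLP costs are exactly those produced by sequential optimization. Taking the first step to be uninformative shows that they are *convex*: a mixture of experiments costs at most the average of their costs.

### 2.2 Sequential Learning at Fixed Prices

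A *technology* $c$ assigns a price $c(\sigma)\in[0,\infty]$ to each experiment, with uninformative experiments free. A *strategy* is a finite tree that specifies which experiment to run after each history. Its *transcript* is the terminal history, viewed as an experiment. Its *bill* $T$ is the sum of the prices paid. It *produces* $\sigma$ if its transcript dominates $\sigma$. The *indirect cost* of $c$ is
$$\Phi(c)(\sigma,p):=\inf\{\mathbb E_p[T]:\ \text{the strategy produces }\sigma\}.$$
A cost function is *SPI* if it equals $\Phi(c)$ for some technology $c$.

**Lemma 1.** *For every technology $c$, the indirect cost $\Phi(c)$ is SLP and Prior Concave.*

*Proof.* Monotonicity is immediate, and subadditivity follows by concatenating strategies. The expected bill of each strategy is linear in $p$, and an infimum of linear functions is concave. ∎

The *envelope* of $C$ is the technology $\overline C(\sigma):=\sup_pC(\sigma,p)$, with infinite prices outside the domain of $C$. If $C$ is SLP, induction on the depth of the tree shows that every strategy with transcript $\tau$ has expected bill at least $C(\tau,p)$ under $\overline C$. Hence
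$$\Phi(\overline C)\ge C. \tag{1}$$
Moreover, $\Phi(c)\ge C$ implies $c\ge\overline C$. So $\Phi(\overline C)$ is the smallest SPI cost above $C$, and we call $\Phi(\overline C)-C$ the *price of prior invariance*.

If $C$ is Prior Concave, each task $(\sigma,p)$ has a *tangent*. This is a vector $a\in\mathbb R^\Theta$ such that
$$C(\sigma,q)\le q\cdot a\quad\text{for all }q, \tag{2}$$
with equality at $q=p$. Since $C\ge0$, we have $0\le a_\theta\le C(\sigma,p)/p_\theta$. In particular, $\overline C(\sigma)<\infty$. The next lemma converts a tangent into fixed prices.

**Lemma 2 (Metering).** *Let $C$ be SLP, and let $\sigma$ and $a\ge0$ satisfy (2). Take $r\in(0,1]^\Theta$ and $b\ge0$ with $r_\theta a_\theta\le b$ for all $\theta$, and suppose that $k:=\overline C(\mathrm{coin}(r))<\infty$. For every $\epsilon>0$, some strategy produces $\sigma$ at an expected bill under $\overline C$ of at most*
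$$\frac{b+k}{r_\theta}+\epsilon\qquad\text{in every state }\theta.$$

*Proof.* Let $\tau$ be the single experiment that tosses $\mathrm{coin}(r)$ and runs $\sigma$ on heads. At any prior $q$, let $q'$ be the posterior after heads. By subadditivity and (2),
$$C(\tau,q)\le k+(q\cdot r)\,C(\sigma,q')\le k+\sum_\theta q_\theta r_\theta a_\theta\le k+b.$$
Thus $\overline C(\tau)\le b+k$. Buy $\tau$ until heads appears, and after $m$ failures buy $\sigma$ outright. In state $\theta$, the final signal has law $\sigma_\theta$. The expected bill is at most $(b+k)/r_\theta+(1-r_\theta)^m\max a$. Take $m$ large. ∎

### 2.3 Illustrative Examples

Write $D$ for Kullback–Leibler divergence and $\bar\sigma:=\sum_\theta p_\theta\sigma_\theta$. Both costs below are SLP and Prior Concave.

**Example 1 (Mutual Information).** The cost $I(\sigma,p)=\sum_\theta p_\theta D(\sigma_\theta\|\bar\sigma)$ has tangent $a_\theta=D(\sigma_\theta\|\bar\sigma)$. Its envelope $\overline I$ is channel capacity.

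**Example 2 (Total Information).** BZ's cost $\sum_{\theta,\theta'}p_\theta\gamma_{\theta\theta'}D(\sigma_\theta\|\sigma_{\theta'})$, with $\gamma\ge0$, is linear in the prior. Its envelope is $\max_\theta\sum_{\theta'}\gamma_{\theta\theta'}D(\sigma_\theta\|\sigma_{\theta'})$.

## 3 Prior Invariance at Scale

### 3.1 The Characterization

Suppose the DM has $N$ tasks $(\sigma_i,p_i)$ concerning independent states $\theta_1,\dots,\theta_N\in\Theta$. The tasks may differ. Given a technology $c_N$ on $\Theta^N$, the *total error* made by pricing each task separately with $C$ is
$$e_N:=\Phi(c_N)\Big(\bigotimes_i\sigma_i,\ \bigotimes_ip_i\Big)-\mu,\qquad \mu:=\sum_{i=1}^NC(\sigma_i,p_i).$$

**Definition 2.** $C$ is *SPI at Scale* if there are technologies $(c_N)$ such that, for each finite set of tasks, $e_N/N\to0$ uniformly over lists drawn from that set.

**Theorem 1.** *For any cost function $C$ with rich domain, the following are equivalent.*

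*(i) $C$ is SLP and Prior Concave.*

*(ii) $C$ is SPI at Scale.*

*(iii) There are technologies $(c_N)$ with the following property. For each $\eta\in(0,1)$ there is a constant $K$ such that $0\le e_N\le K$, for all $N$ and all lists of tasks with $\min_\theta p_i(\theta)\ge\eta$ and $C(\sigma_i,p_i)\le1/\eta$.*

*If these conditions hold and $C$ is UPS with a twice continuously differentiable potential, then the bound in (iii) improves to $K/(1+\mu)$.*

*Proof.* See Appendix A.2.

Thus, at scale, prior invariance adds exactly one restriction to SLP, namely concavity. No continuity or differentiability is needed for the equivalence. The technologies we construct also form a single price list: the price of an experiment does not change when unrelated states are added.

Because the theorem bounds the total error, it has implications for each individual choice. Let the DM face $N$ decision problems with independent states and additive payoffs. Suppose $\sigma_i$ is optimal in problem $i$ under $C$. The *loss* of a stochastic choice rule is the amount by which its payoff, net of $C$, falls short of that optimum.

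**Corollary 1.** *Let $C$ be SLP and Prior Concave. Under the technology constructed for Theorem 1, every $\epsilon$-optimal strategy induces choice rules whose losses sum to at most $e_N+\epsilon$.*

*Proof.* See Appendix A.2.

For mutual information, then, a DM who faces only belief-free prices behaves in the limit as a rationally inattentive agent in *every one* of her problems.

### 3.2 Which UPS Costs Qualify?

A UPS cost has the form $C(\sigma,p)=\mathbb E[H(q_s)]-H(p)$ for a convex potential $H$. Extend $H$ to positive vectors by homogeneity of degree one. BZ's *experimental kernel* is the quadratic form
$$\kappa(x)[v]:=\sum_{\theta,\theta'}x_\theta v_\theta\,\partial_{\theta\theta'}H(x)\,x_{\theta'}v_{\theta'}.$$

**Proposition 1.** *A rich-domain UPS cost with a twice continuously differentiable potential is SPI at Scale if and only if $p\mapsto\kappa(p)[v]$ is concave for every $v$.*

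*Proof.* See Appendix A.1.

BZ derive their trilemma from the fact that exact SPI forces $\kappa$ to be *constant* on the simplex. At scale it need only be *concave*.

For mutual information, $\kappa(p)[v]$ is proportional to $\mathrm{Var}_p(v)$, which is concave. The Shannon neighborhood-based costs of Hébert and Woodford (2021) give sums of the concave terms $p(E)\mathrm{Var}_p(v\mid E)$. For Total Information, $\kappa$ is linear. The criterion also excludes some familiar costs. With two states, the quadratic potential has $\kappa$ proportional to $p^2(1-p)^2$, which is not concave.

## 4 The Price in a Single Decision

We now return to one task on one state space.

**Theorem 2.** *Let $C$ be SLP and Prior Concave.*

*(i) Suppose $C$ has full domain, and every yes/no question costs at most $B>0$ at every prior. Then, at every task,*
$$0\le\Phi(\overline C)-C\le B\log\log(8+8C/B)+5B.$$

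*(ii) Suppose $C$ has rich domain. For each $\eta>0$ there is a constant $K$ such that, at every task with $\min_\theta p_\theta\ge\eta$,*
$$0\le\Phi(\overline C)-C\le K\log(2+C).$$

*Proof.* See Appendix A.3.

Together with Lemma 1, this characterizes the SPI class up to the stated errors. The bound in (i) is independent of the number of states and of the prior. It applies to mutual information with $B=1$. Part (ii) shows that Total Information is within a logarithmic term of an SPI cost.

The bound in (i) cannot be improved, even by technologies that sometimes undercharge. For a technology $c$, let
$$\mathrm{gap}(c):=\sup\,[\Phi(c)-I]+\sup\,[I-\Phi(c)],$$
where both suprema range over all tasks.

**Theorem 3.** *On a state space with $n$ states,*
$$\inf_c\ \mathrm{gap}(c)=\log\log\log n+O(1)\qquad\text{as }n\to\infty.$$
*Channel capacity attains this value. Moreover, there are tasks with arbitrarily large $I$ at which $\Phi(\overline I)-I\ge\log\log I-6$.*

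*Proof.* See Appendix A.4.

The hard tasks deliver very different amounts of information in different states, without revealing which amount was delivered. Under belief-free prices, the size of the bill discloses the order of magnitude of that amount. This disclosure carries $\log\log I$ bits.

For many other tasks, the price of prior invariance is exactly zero.

**Example 1 (continued).** Suppose the vectors $\sigma_\theta$ are linearly independent, as they are for every informative experiment on two states. Then there is a function $g\ge0$ of the signal such that $a_\theta+\mathbb E_\theta[g]$ equals a constant $K$ in all states.

Suppose the DM must also learn $m\ge\max\{1,\max g\}$ independent fair bits. Consider the experiment that runs $\sigma$ and, after signal $s$, reveals these bits with probability $g(s)/m$. By subadditivity and (2), its capacity is at most $K$. If the bits are not revealed, she buys them at price $m$. Her expected bill is at most
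$$K+m-\mathbb E_p[g]=I(\sigma,p)+m.$$
By (1), her indirect cost equals mutual information exactly. The device resembles bits-back coding (Hinton and van Camp 1993).

## 5 Application: Universality of Mutual Information

Many costs are SPI at Scale. We now identify what singles out mutual information among them.

Consider a family $C$ of full-domain cost functions, one for each finite state space. For a map $f:\Omega\to\Theta$, let $\sigma\circ f$ be the experiment $\omega\mapsto\sigma_{f(\omega)}$.

**Definition 3.** $C$ is *Neutral* if $C(\sigma\circ f,p)=C(\sigma,f_*p)$ for every surjection $f$. It has *no economies of scale* if $C(\sigma\otimes\sigma,p\otimes p)\ge2C(\sigma,p)$ for every task.

Neutrality says that relabeling states, or subdividing them in a way the experiment ignores, does not affect its cost. It is a cost-function version of invariance under compression (Caplin, Dean, and Leahy 2022).

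**Theorem 4.** *Let $C$ be SLP and Neutral, and suppose that yes/no questions have uniformly bounded cost. Let $\lambda$ be the infimum of $C/I$ over informative tasks. For each $\epsilon>0$ there is a constant $K$ such that, at every task on every state space,*
$$\lambda I\le C\le(\lambda+\epsilon)I+K.$$
*Moreover, $C=\lambda I$ at all tasks if and only if $C$ has no economies of scale.*

*Proof.* See Appendix A.5.

In complex problems, all that survives of such a cost function is the single number $\lambda$, its lowest cost per bit.

## 6 Extensions and Discussion

**Exact membership.** We have not reduced exact SPI on a fixed state space to a system of inequalities. BZ's Theorem 6 shows that concavity is not sufficient there, and Theorem 3 measures the shortfall for mutual information. Our bounds say little about an isolated decision involving only a few bits. For such decisions the trilemma remains.

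**Pooling.** Theorem 1 uses experiments that bear on several problems at once, as in pooled testing or a shared budget of attention. Each decision is still made only once, and the decisions need not be alike. As in BZ, delay is costless.

## A Appendix

Products and ratios of vectors are taken coordinatewise. $\mathrm{Ent}$ denotes Shannon entropy. We omit the arbitrarily small $\epsilon$ of Lemma 2, since $\Phi$ is an infimum.

### A.1 Proof of Proposition 1

UPS costs are SLP. By the equivalence in Theorem 1, whose proof does not use this proposition, it suffices to show that $C$ is Prior Concave if and only if $\kappa$ is concave.

Let $\sigma(s)$ be the vector of likelihoods of signal $s$. By homogeneity,
$$C(\sigma,p)=\sum_sH(p\,\sigma(s))-H(p). \tag{3}$$
It follows that $\kappa(p)[v]=\lim_{t\to0}2t^{-2}\,C(\mathrm{coin}((1+tv)/2),p)$. So Prior Concavity makes $\kappa(\cdot)[v]$ a pointwise limit of concave functions.

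Conversely, suppose each $\kappa(\cdot)[v]$ is concave on the open simplex. It is homogeneous of degree one, so it is concave on the positive orthant. Merging signals one at a time writes (3) as a sum of terms $H(py)+H(pz)-H(p(y+z))$, where $y,z$ are positive vectors independent of $p$. With $w_t:=(1-t)y+tz$ and $\phi(t):=H(pw_t)$, each term equals
$$\phi(0)+\phi(1)-2\phi(\tfrac12)=\int_0^1\min\{t,1-t\}\ \kappa(pw_t)\Big[\frac{z-y}{w_t}\Big]\,dt.$$
This is concave in $p$. ∎

### A.2 Proofs of Theorem 1 and Corollary 1

Clearly (iii) implies (ii).

**(ii) implies (i).** Let $F_N:=\Phi(c_N)$. By Lemma 1, each of the following inequalities holds.

- If $\tau$ dominates $\sigma$, then $F_N(\tau^{\otimes N},p^{\otimes N})\ge F_N(\sigma^{\otimes N},p^{\otimes N})$.
- If $\Sigma$ runs $\sigma$ and then $\tau^s$, then
$$F_N(\Sigma^{\otimes N},p^{\otimes N})\le F_N(\sigma^{\otimes N},p^{\otimes N})+\mathbb E\,F_N\Big(\bigotimes_i\tau^{s_i},\bigotimes_iq_{s_i}\Big).$$
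- Let $p=tp'+(1-t)p''$, and draw each $p_i$ independently, equal to $p'$ with probability $t$ and to $p''$ otherwise. Then $\mathbb E\bigotimes_ip_i=p^{\otimes N}$, so $F_N(\sigma^{\otimes N},p^{\otimes N})\ge\mathbb E\,F_N(\sigma^{\otimes N},\bigotimes_ip_i)$.

Each inequality involves only a finite set of tasks. Dividing by $N$ and taking limits shows that $C$ is monotone, subadditive, and Prior Concave.

**(i) implies (iii).**

*Step 1: The technology.* Let $\tau$ be a bounded experiment on $\Theta^N$. Write $\tau^{\theta_{-i}}$ for the experiment on $\Theta$ obtained by fixing all coordinates except $i$. For a full-support prior $P$, define
$$C_N(\tau,P):=\sum_{i=1}^N\mathbb E_P\Big[C\big(\tau^{\theta_{-i}},P(\cdot\mid\theta_{-i})\big)\Big].$$
This is a neighborhood-based construction in the sense of Hébert and Woodford (2021), with the coordinate lines as neighborhoods.

$C_N$ is monotone, since a garbling restricts to each line. For subadditivity, apply the subadditivity of $C$ on each line and use $P(\theta_{-i})P(s\mid\theta_{-i})=P(s)P(\theta_{-i}\mid s)$. Thus $C_N$ is SLP. Set $c_N:=\overline{C_N}$.

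If $\tau$ depends only on the first $M$ coordinates, then $C_N(\tau,P)$ is the average of $C_M(\tau,\cdot)$ at the conditional priors given the other coordinates. Hence $c_N(\tau)=c_M(\tau)$, as claimed in the text.

*Step 2: Lower bound.* Let $P=\bigotimes_ip_i$. Take a strategy with finite expected bill and transcript $\tau$. Let $\tau^{(i)}$ be the experiment giving the law of the transcript conditional on $\theta_i$ alone. By independence, it is a mixture of the experiments $\tau^{\theta_{-i}}$. The argument for (1) and the convexity of $C$ give
$$\mathbb E_P[T]\ge C_N(\tau,P)\ge\sum_iC(\tau^{(i)},p_i). \tag{4}$$
If $\tau$ dominates $\bigotimes_j\sigma_j$, then $\tau^{(i)}$ dominates $\sigma_i$. Hence $e_N\ge0$.

*Step 3: Nearly constant coins are cheap.* For $\rho\in[\eta/4,1/2]^\Theta$, let $\rho_0:=\min\rho$ and $d:=\max\rho-\rho_0$. We claim that
$$\overline C(\mathrm{coin}(\rho))\le K_1d, \tag{5}$$
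where $K_1$ depends only on $C$ and $\eta$.

Let $K_0<\infty$ be the largest value of $\overline C$ on the finitely many coins with entries in $\{\eta/4,3/4\}$. By convexity, $K_0$ bounds the cost of every coin with entries in $[\eta/4,3/4]$. If $d>0$, put $t:=\min\{1,4d\}$ and $\rho':=\rho_0+(\rho-\rho_0)/t$. The entries of $\rho'$ lie in that interval, and $\rho=t\rho'+(1-t)\rho_0$. Constant coins are free, so (5) holds with $K_1=4K_0$.

*Step 4: Upper bound.* Write $C_i:=C(\sigma_i,p_i)$ and let $a_i$ be a tangent at task $i$. Then $0\le a_i\le C_i/\eta\le\eta^{-2}$. Define $A:=\sum_ia_i(\theta_i)$, so that $\mathbb E_PA=\mu$ and $A\le\mu/\eta$.

On a line in direction $i$, the experiments $\bigotimes_j\sigma_j$ and $\sigma_i$ dominate each other. Therefore
$$C_N\Big(\bigotimes_j\sigma_j,Q\Big)\le\mathbb E_QA$$
for every full-support prior $Q$, including correlated ones. If $\mu=0$, the target is free and $e_N=0$. Otherwise set
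$$A':=\max\{A,\mu/2\},\qquad b:=\mu/4,\qquad r:=b/A'\in[\eta/4,1/2].$$
Along a line in direction $i$, the function $A'$ varies by at most $C_i/\eta$. So $r$ varies by at most $d_i:=C_i/(\eta\mu)$. By (5),
$$k:=c_N(\mathrm{coin}(r))\le K_1\sum_id_i=K_1/\eta.$$
Lemma 2, applied to $C_N$, bounds the indirect cost by $(1+4k/\mu)\,\mathbb E_PA'$. The Chernoff bound for independent variables in $[0,\eta^{-2}]$ gives
$$\mathbb E_PA'\le\mu+\tfrac\mu2\,P(A<\mu/2)\le\mu+\tfrac\mu2e^{-\eta^2\mu/8}.$$
Consequently,
$$e_N\le\tfrac\mu2e^{-\eta^2\mu/8}+6k. \tag{6}$$
The right side is bounded independently of $N$, which proves (iii).

**The smooth UPS case.** By Appendix A.1, each $\kappa(\cdot)[v]$ is concave, hence bounded above on the open simplex. The form $\kappa(x)$ is also positive semidefinite. So $\kappa(x)[v]\le K'\|x\|_1\|v\|_\infty^2$ for some constant $K'$.

In the setting of Step 3, let $v:=\rho-\rho_0$, $\rho_t:=\rho_0+tv$, and $g(t):=C(\mathrm{coin}(\rho_t),q)$. By (3) and homogeneity, $g(0)=g'(0)=0$, and
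$$g''(t)=\kappa(q\rho_t)\Big[\frac v{\rho_t}\Big]+\kappa\big(q(1-\rho_t)\big)\Big[\frac v{1-\rho_t}\Big]\le K'(4d/\eta)^2.$$
Thus (5) improves to a bound $K_2d^2$, uniformly in $q$. It follows that $k\le K_2\sum_id_i^2\le K_2/(\eta^3\mu)$. By (6), both $e_N$ and $\mu e_N$ are bounded. ∎

**Proof of Corollary 1.** Let $V_i$ be the optimal net payoff in problem $i$ under $C$. Producing $\bigotimes_i\sigma_i$ shows that the DM's value is at least $\sum_iV_i-e_N$. Any strategy's choice rule in problem $i$ is a garbling of $\tau^{(i)}$. By (4), the strategy's net payoff is therefore at most $\sum_iV_i$ minus the sum of the losses. Compare the two bounds. ∎

### A.3 Proof of Theorem 2

The lower bounds are (1). Fix a task $(\sigma,p)$ with tangent $a$, and write $C$ for its cost $p\cdot a$.

**Part (i).** Rescale so that $B=1$. Every coin is a mixture of yes/no questions, so its price is at most $1$. Define
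$$j(\theta):=\lfloor\log(1+a_\theta)\rfloor,\qquad L:=\lceil\log(1+C)\rceil.$$

The DM first learns $j(\theta)$. The weights $\min\{1,2^{L-j}\}/(L+2)$ sum to one over $j\ge0$. By Kraft's inequality, she can therefore identify $j$ with at most $1+\log(L+2)+(j-L)_+$ yes/no questions. For integers $j$ we have $(j-L)_+\le2^{j-L-1}$, and $\mathbb E\,2^{j}\le1+C\le2^L$. So the expected bill of this stage is at most
$$\tfrac32+\log(L+2)\le\tfrac32+\log\log(8+8C).$$

Having learned $j$, she applies Lemma 2 with $b=2^j$ and $r_\theta=\min\{1,2^j/(1+a_\theta)\}$. In the true state, $2^j\le1+a_\theta<2^{j+1}$. The expected bill of this stage is thus at most $(2^j+1)(1+a_\theta)2^{-j}\le a_\theta+3$. Averaging over $p$ and adding the two stages proves (i).

**Part (ii).** Let $\nu^\delta$ report the true state with probability $1-\delta$, and a uniformly drawn state otherwise. Take a plurality vote over $m$ copies of $\nu^{1/2}$, breaking ties uniformly. By symmetry and Hoeffding's inequality, the result is $\nu^{\delta'}$ with $\delta'$ exponentially small in $m$. Since $C$ is SLP, there is a constant $K_3$ with
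$$\overline C(\nu^\delta)\le K_3\log(1/\delta)\qquad\text{for all }\delta\le1/2.$$
Every coin with entries in $[\delta,1-\delta]$ is a garbling of $\nu^\delta$. To see this, after report $\theta$ show heads with probability $(r_\theta-\delta\bar r)/(1-\delta)$, where $\bar r$ is the average entry.

Put $M:=2+C/\eta$, so that $1+a_\theta\le M$ for all $\theta$. Let $\delta:=M^{-2}$ and $k:=K_3\log(1/\delta)$. The DM first buys $\nu^\delta$, at a price of at most $k$. After report $t$, she applies Lemma 2 with
$$b=\frac{1+a_t}2,\qquad r_\theta=\min\Big\{\frac12,\frac b{1+a_\theta}\Big\}\in\Big[\frac1{2M},\frac12\Big].$$
This coin also has price at most $k$.

If $t=\theta$, the expected bill of the second stage is at most $1+a_\theta+2k$. Otherwise, which happens with probability at most $M^{-2}$, it is at most $M^2+2Mk$. The total is at most $C+2+4k$, and $k=2K_3\log M$. ∎

### A.4 Proof of Theorem 3

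The upper bound follows from Theorem 2(i) and $I\le\log n$. We prove the lower bound.

*Step 1: The task.* For large $n$, let $J\ge2$ be the largest integer with $J2^J+1\le\log n$. Then $\log J=\log\log\log n+O(1)$.

Put $k_j:=J2^j$ for $j=1,\dots,J$. There are at most $n$ pairs $(j,x)$ with $x\in\{0,1\}^{k_j}$. Map $\Theta$ onto these pairs. Choose a full-support prior $p$ under which $j$ is uniform and $x$ is uniform given $j$.

The experiment $\sigma$ outputs $x$ followed by $k_J-k_j$ fresh fair bits. Its signal is uniformly distributed, so
$$I(\sigma,p)=\mathbb E\,k_j=2^{J+1}-2=:\bar k.$$

Fix a technology $c$. Define $u:=\sup[I-\Phi(c)]\in[0,\log n]$ and $g:=\Phi(c)(\sigma,p)-\bar k+u$. Then $g\le\mathrm{gap}(c)$. We claim that $g\ge\log J-5$.

We may assume $g<\log J$. Take $\epsilon>0$ with $g+\epsilon\le\log J$. Choose a strategy producing $\sigma$, with transcript $Y$, whose adjusted bill $T':=T+u$ satisfies $\mathbb E\,T'\le\bar k+g+\epsilon$.

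By the definition of $u$, any strategy with transcript $\tilde Y$ and almost surely finite bill $\tilde T$ satisfies
$$\mathbb E_q[\tilde T]+u\ge I_q(\theta;\tilde Y) \tag{7}$$
at every full-support prior $q$. By continuity, (7) holds at all priors.

*Step 2: The transcript says little about $j$.* The signal of $\sigma$, together with $j$, determines $x$. So $(Y,j)$ also determines $x$. Hence $I(\theta;Y)\ge I(j;Y)+\bar k$, and (7) gives
$$I(j;Y)\le g+\epsilon. \tag{8}$$

*Step 3: The bill is rarely much below $k_j$.* For $t\ge u$, stop the strategy just before any purchase that would take the bill above $t-u$. On the event $\{T'\le t\}$, the stopped transcript is complete and determines $x$ given $j$. Conditional on $j$, it therefore carries at least $k_j\Pr(T'\le t\mid j)$ bits about $x$. Applying (7) at the prior $p(\cdot\mid j)$ gives
$$\Pr(T'\le t\mid j)\le t/k_j.$$
This also holds trivially for $0\le t<u$. Thus $T'>0$ almost surely, and
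$$\mathbb E\big[\log(k_j/T')\big]_+\le\int_0^\infty2^{-y}\,dy<1.5.$$

*Step 4: The bill is rarely much above $k_j$.* By (7), $\mathbb E[T'\mid j]-k_j\ge0$ for every $j$. These differences average to at most $g+\epsilon\le k_1$. Hence $\mathbb E[T'/k_j]\le2$. By Jensen's inequality,
$$\mathbb E\big[\log(T'/k_j)\big]_+\le\mathbb E\log(1+T'/k_j)\le\log3.$$

*Step 5: The bill reveals $j$.* The number $z:=\log(T'/J)$ is a function of $Y$. By Steps 3 and 4, $\mathbb E|j-z|\le1.5+\log3$. For every real $z$ we have $\sum_{i\in\mathbb Z}2^{-|i-z|}\le3$. Gibbs' inequality then gives
$$\mathrm{Ent}(j\mid Y)\le\mathbb E|j-z|+\log3<5.$$
So $I(j;Y)\ge\log J-5$. By (8), $g\ge\log J-5$ as claimed.

For $c=\overline I$ we have $u=0$. Since $\log\log\bar k\le\log(J+1)\le\log J+1$, the theorem's last assertion follows. ∎

### A.5 Proof of Theorem 4

The lower bound is the definition of $\lambda$. Let $B$ bound the cost of yes/no questions, and fix $\lambda'>\lambda$. Choose a task $(W,p^*)$ on a state space $X$ with $C(W,p^*)<\lambda'I(W,p^*)$. Then choose $\delta\in(0,1)$ so small that
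$$\gamma:=\lambda'\big(I(W,p^*)-\delta|X|\log|X|\big)-C(W,p^*)>0.$$

*Step 1: Full revelation.* Fix $\Theta$. Let $G(q)$ be the cost of learning the state at belief $q$, and let
$$M:=\sup_q\,[G(q)-\lambda'\,\mathrm{Ent}(q)].$$
Then $0\le M\le|\Theta|B$. We show that $M\le B/\delta$.

Suppose first that $\max_\theta q_\theta\le\delta$. Couple $\theta\sim q$ and $x\sim p^*$ through their quantiles, as in posterior matching (Shayevitz and Feder 2011). Fewer than $|X|$ states $\theta$ are matched with more than one $x$. Hence $\mathrm{Ent}(x\mid\theta)\le\delta|X|\log|X|$.

On $\Theta\times X$, run $W$ on $x$ to obtain a signal $y$, and then reveal $\theta$. By SLP and Neutrality,
$$G(q)\le C(W,p^*)+\mathbb E\,G(q_y).$$
Also,
$$\mathrm{Ent}(q)-\mathbb E\,\mathrm{Ent}(q_y)=I(\theta;y)\ge I(W,p^*)-\mathrm{Ent}(x\mid\theta).$$
Combining these gives $G(q)-\lambda'\,\mathrm{Ent}(q)\le M-\gamma$.

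Suppose instead that $q_\theta>\delta$ for some $\theta$. Ask whether the state is $\theta$, and reveal the state if the answer is no. With $q'$ the posterior after "no," we have $G(q)\le B+(1-q_\theta)G(q')$ and $\mathrm{Ent}(q)\ge(1-q_\theta)\mathrm{Ent}(q')$. Hence $G(q)-\lambda'\,\mathrm{Ent}(q)\le B+(1-\delta)M$.

Thus $M\le\max\{M-\gamma,\ B+(1-\delta)M\}$. This forces $M\le B/\delta$, a bound independent of $\Theta$.

*Step 2: General tasks.* We use the strong functional representation lemma (Li and El Gamal 2018, Theorem 1). It states that, for finite-valued $(\theta,s)$, there is a finite-valued $Z$ independent of $\theta$ such that $s$ is a function of $(\theta,Z)$ and
$$\mathrm{Ent}(s\mid Z)\le I(\theta;s)+\log(I(\theta;s)+1)+4.$$
The DM can therefore produce $\sigma$ by drawing $Z$ for free and then learning the value of a function of $\theta$. By SLP, Neutrality, and Step 1,
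$$C\le\lambda'\big(I+\log(I+1)+4\big)+B/\delta.$$
Taking $\lambda'<\lambda+\epsilon$ proves the upper bound.

*Step 3: Exactness.* If $C$ has no economies of scale, then for every $m$,
$$C(\sigma,p)\le2^{-m}\,C\big(\sigma^{\otimes2^m},p^{\otimes2^m}\big)\le(\lambda+\epsilon)I(\sigma,p)+2^{-m}K.$$
Letting $m\to\infty$ and then $\epsilon\to0$ gives $C=\lambda I$. The converse holds because $I$ is additive over independent tasks. ∎
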